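\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{ass}{Assumption}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcounter{step}
\newenvironment{steps}{\begin{list}{\it Step\,\arabic{step}:}{\usecounter{step}}}{\end{list}}

\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\Qb}{\overline{Q}}
\newcommand{\Xb}{\overline{X}_n}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\allowdisplaybreaks

\title{\sc Sharp block length conditions for bootstrapping autocovariance operators of functional time series}
\author{Claude}
\date{Autonomous unpublished manuscript}

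\begin{document}
\maketitle

\begin{abstract}
We study the moving block bootstrap for the sample autocovariance operators of a stationary functional time series, assuming only four moments and summable physical dependence coefficients. The bootstrap is shown to be consistent in the Mallows metric, uniformly over all block lengths between $\ell_n\to\infty$ and $u_n=o(n)$. The convergence is almost sure if $u_n=o(n/\log\log n)$. Both upper limits are sharp for every process in the class whose limit law is not a point mass. By uniformity, the block length may be an arbitrary function of the data within these ranges. As an application, we prove the validity of a fully functional test for the equality of the autocovariance operators of several series, with data-driven block lengths and sample sizes of different orders. The proofs rest on two maximal inequalities over block lengths, which need only second moments and give the same results for the mean of a real or Hilbert space-valued time series.

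\medskip\noindent
{\em Some key words:} {\sc Autocovariance Operator; Data-Driven Block Length; Functional Time Series; Maximal Inequality; Moving Block Bootstrap; Strong Consistency.}
\end{abstract}

\section{\sc Introduction}

Let $X_1,\ldots,X_n$ be consecutive observations of a strictly stationary sequence of random curves. Inference about its second order structure starts from the sample autocovariance operators $\widehat\C_h$. Under weak dependence these are asymptotically Gaussian, but the limiting covariance involves fourth order moments at all lags, so critical values are usually found by resampling.

\medskip
Pilavakis, Paparoditis and Sapatinas (2020) proposed applying the moving block bootstrap (MBB) of K\"unsch (1989) and Liu and Singh (1992) to the tensor products of the centred curves. They proved consistency in probability, in the topology of weak convergence, under a strengthened form of $L^4$-$m$-approximability and for nonrandom block lengths $b\to\infty$ with $b=o(n^{1/3})$. From this they derived a two-sample test. Their condition excludes the order $n^{1/3}$, which is the usual optimal order for variance estimation. It also excludes block lengths chosen from the data.

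\medskip
In this paper we determine how long the blocks may be. We assume four moments and summability of the physical dependence coefficients of Wu (2005), which is weaker than $L^4$-$m$-approximability. The MBB is then consistent in probability for $b=o(n)$, and almost surely for $b=o(n/\log\log n)$. Both statements hold in the Mallows metric and uniformly in $b$, provided the smallest block length considered tends to infinity. Conversely, unless the limit law is a point mass, consistency in probability fails when $b$ is of order $n$, and almost sure consistency fails when $b$ is of order $n/\log\log n$ or larger. We deduce that the $K$-sample test has the correct asymptotic level however the block lengths are selected from the admissible range, even if they are selected to minimise the $p$-value.

\medskip
The main step is to bound the Bartlett-type variance estimator, maximised over the block length, by the sum of the dependence coefficients. No logarithmic factor and no extra moment is lost. For sequences with independent random signs we obtain such bounds from L\'evy's martingale argument for quadratic variation, the concentration inequality of Talagrand (1995), and a covering lemma. The last is an estimate of Marcinkiewicz integral type combined with the transference principle of Calder\'on (1968), in the spirit of Jones {\em et al.} (1998). We pass from random signs to nonlinear time series by the interpolation argument that Ivanisvili {\em et al.} (2020) introduced to solve Enflo's problem. As in the Banach principle, it then remains to treat a dense class of simple processes.

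\medskip
The closest later result for covariance operators is that of Sharipov and Wendler (2020). They prove consistency in probability of the nonoverlapping block bootstrap for processes that are near epoch dependent on an absolutely regular sequence. They require $4+\delta$ moments and nonrandom block lengths of order $O(n^{1-\epsilon})$ that are constant on dyadic ranges of $n$. Their dependence condition and ours are not comparable. Other resampling schemes are studied by Dette and Kokot (2022) and Rademacher {\em et al.} (2026). For real-valued means, consistency in probability for a nonrandom $b=o(n)$ is known under weak conditions; see Radulovi\'c (1996), Calhoun (2018) and Tewes {\em et al.} (2019). Almost sure consistency of block bootstraps was proved by Shao and Yu (1993) and Peligrad (1998), and in Hilbert spaces by Dehling {\em et al.} (2015), for nonrandom block lengths under polynomial growth restrictions. Uniformity in the block size is known for subsampling distribution functions (Politis {\em et al.}, 2001), which are averages of bounded variables. A threshold $n/\log\log n$ also occurs for the resample size of Efron's bootstrap under infinite variance (Arcones and Gin\'e, 1989). To our knowledge, the maximal inequalities, the uniform consistency of the MBB without extra moments, and its exact almost sure threshold are new even for the mean of a real-valued series.

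\medskip
Section~\ref{sec:boot} contains the assumptions and the bootstrap limit theorems. Section~\ref{sec:test} treats the testing problem. All proofs are in Section~\ref{sec:proofs}.

\section{\sc Bootstrapping the autocovariance operator}\label{sec:boot}

\subsection{\sc Preliminaries and Assumptions}

Let $L^2=L^2[0,1]$ and $f\otimes g=\langle f,\cdot\rangle g$. The Hilbert--Schmidt operators on $L^2$ form a separable Hilbert space, in which $\|f\otimes g\|_{HS}=\|f\|\,\|g\|$. We write $\HH$ for a generic real separable Hilbert space, $\LL(U)$ for the law of a random element $U$, and $\nu_p(U)=(\E\|U\|^p)^{1/p}$. The Mallows distance $d_2$ between two laws on $\HH$ is the infimum of $\nu_2(U-V)$ over all couplings $(U,V)$. Convergence in $d_2$ is equivalent to weak convergence together with convergence of $\E\|U\|^2$; see Bickel and Freedman (1981, Section 8). We put $L_n=\log\log\max(n,\mathrm e^{\mathrm e})$ and $w_n=n/L_n$. Both sequences are nondecreasing and at least one.

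Let $(\eps_j)_{j\in\Z}$ be i.i.d.\ elements of a measurable space, and let $(\eps_j')_{j\in\Z}$ be an independent copy. A {\em Bernoulli shift} is a process $Y_t=f((\eps_{t+j})_{j\in\Z})$ with $f$ measurable and $\HH$-valued. Let $Y_t^{\{j\}}$ be the value of $Y_t$ when the single innovation $\eps_j$ is replaced by $\eps'_j$. Following Wu (2005), we measure dependence by
$$
\Theta_p(Y)=\sum_{j\in\Z}\nu_p\big(Y_0-Y_0^{\{j\}}\big).
$$
Let $\mathcal W$ be the class of Bernoulli shifts with $\nu_2(Y_0)<\infty$, $\E Y_0=0$ and $\Theta_2(Y)<\infty$. For $Y\in\mathcal W$ the long-run covariance operator $\Gamma(Y)=\sum_{s\in\Z}\E[Y_0\otimes Y_s]$ exists and has finite trace (Lemma~\ref{lem:approx}). We denote by $G(Y)$ the centred Gaussian law with this covariance.

\begin{ass}\label{as:1}
The process $(X_t)$ is an $L^2$-valued Bernoulli shift with $\E\|X_0\|^4<\infty$ and $\Theta_4(X)<\infty$.
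\end{ass}

For comparison, $L^4$-$m$-approximability (H\"ormann and Kokoszka, 2010) requires that $X_0$ depend only on $(\eps_j)_{j\le0}$ and that $\sum_m\nu_4(X_0-X_{0,m})<\infty$, where in $X_{0,m}$ all $\eps_j$ with $j\le -m$ are replaced by independent copies. Pilavakis {\em et al.} (2020) require in addition that $m\,\nu_4(X_0-X_{0,m})\to0$. Since $\nu_4(X_0-X_0^{\{-m\}})\le2\nu_4(X_0-X_{0,m})$, approximability implies Assumption~\ref{as:1}. For $X_t=\sum_{j\ge1}j^{-\gamma}\eps_{t-j}$ with centred, nonzero innovations having four moments, Assumption~\ref{as:1} holds for all $\gamma>1$, whereas $\sum_m\nu_4(X_0-X_{0,m})$ is finite only for $\gamma>3/2$.

Fix a lag $h\ge0$; negative lags follow by taking adjoints. With $\mu=\E X_0$ and $\Xb=n^{-1}\sum_{t=1}^nX_t$, let
$$
\C_h=\E[(X_0-\mu)\otimes(X_h-\mu)],\qquad
\widehat{\mathcal Y}_t=(X_t-\Xb)\otimes(X_{t+h}-\Xb),\qquad
\widehat\C_h=\frac1n\sum_{t=1}^{n-h}\widehat{\mathcal Y}_t .
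$$
By the Cauchy--Schwarz inequality, $Z_t=(X_t-\mu)\otimes(X_{t+h}-\mu)-\C_h$ satisfies $\Theta_2(Z)\le2\nu_4(X_0-\mu)\Theta_4(X)$. Thus $Z\in\mathcal W$, and we put $\Gamma_h=\Gamma(Z)$.

\subsection{\sc A Uniform Bootstrap CLT and its Converse}

We describe the MBB for arbitrary $y_1,\ldots,y_n\in\HH$. Write $S_{s,b}(y)=y_{s+1}+\cdots+y_{s+b}$.
\begin{steps}
\item Choose a block length $b\in\{1,\ldots,n\}$. Put $N=n-b+1$, $k=\lceil n/b\rceil$ and $r=n-(k-1)b$.
\item Draw $I_1,\ldots,I_k$ independently and uniformly from $\{0,\ldots,n-b\}$.
\item Concatenate the blocks $(y_{I_i+1},\ldots,y_{I_i+b})$, $i=1,\ldots,k$, and call the first $n$ entries $y_1^*,\ldots,y_n^*$.
\end{steps}
Let $P^*$, $\E^*$ and $\LL^*$ refer to the resampling, given the data. We have $\sum_ty_t^*=\sum_{i<k}S_{I_i,b}(y)+S_{I_k,r}(y)$, and we set
$$
B^*_{n,b}(y)=n^{-1/2}\sum_{t=1}^n(y_t^*-\E^*y_t^*).
$$
The procedure of Pilavakis {\em et al.} (2020) applies these steps to $\widehat{\mathcal Y}_1,\ldots,\widehat{\mathcal Y}_{n-h}$ and forms $\widehat\C^*_h=n^{-1}\sum_{t=1}^{n-h}\widehat{\mathcal Y}^*_t$. The laws to be compared are
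$$
\LL_n=\LL\big(\sqrt n(\widehat\C_h-\C_h)\big)\qquad\text{and}\qquad
\LL^*_{n,b}=\LL^*\big(\sqrt n(\widehat\C_h^*-\E^*\widehat\C_h^*)\big).
$$
Throughout, $\ell_n\le u_n$ are nonrandom positive integers with $\ell_n\to\infty$.

\begin{thm}\label{thm:main}
Under Assumption~\ref{as:1}, $d_2(\LL_n,N(0,\Gamma_h))\to0$. Moreover,
$$
\max_{\ell_n\le b\le u_n}d_2\big(\LL^*_{n,b},\LL_n\big)\longrightarrow0
$$
\begin{enumerate}
\item[(i)] in probability, if $u_n=o(n)$;
\item[(ii)] almost surely, if $u_n=o(n/\log\log n)$.
\end{enumerate}
\end{thm}

Neither range can be enlarged, even for a single sequence of block lengths and a weaker metric.

\begin{thm}\label{thm:sharp}
Let Assumption~\ref{as:1} hold with $\Gamma_h\ne0$. Let $b_n$ be nonrandom block lengths, and let $d$ be a metric for weak convergence.
\begin{enumerate}
\item[(i)] If $\limsup b_n/n>0$, then $d(\LL^*_{n,b_n},\LL_n)$ does not tend to zero in probability.
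\item[(ii)] If $b_n/n\to0$ and $\liminf b_n(\log\log n)/n>0$, then $\limsup d(\LL^*_{n,b_n},\LL_n)>0$ almost surely.
\end{enumerate}
\end{thm}

Thus, when $\Gamma_h\neq0$ and $b_n\to\infty$, the MBB is consistent in probability if and only if $b_n/n\to0$. If in addition $b_nL_n/n$ has a limit in $[0,\infty]$, it is almost surely consistent if and only if that limit is zero.

\begin{remark}
Theorem~\ref{thm:main}(i) applies to any random block length $\widehat b$ with $P(\ell_n\le\widehat b\le u_n)\to1$. There is no need for $\widehat b$ to be close to a nonrandom sequence. For example, the plug-in rule of Rice and Shang (2017), or any other rule, gives an almost surely consistent bootstrap once it is truncated to $[\log n,\,n/\log n]$. For $h=0$ the moment assumption is exactly the requirement $\E\|Z_0\|_{HS}^2<\infty$.
\end{remark}

We derive both theorems from a result on sample means. For a sequence $y$ in $\HH$, define
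$$
Q_{n,b}(y)=\Big(\frac1{nb}\sum_{s=0}^{n-b}\|S_{s,b}(y)\|^2\Big)^{1/2},\qquad
\Qb_{n,u}(y)=\max_{1\le b\le u}Q_{n,b}(y),\qquad
\QQ(y)=\sup_{n\ge1}\Qb_{n,w_n}(y).
$$

\begin{thm}\label{thm:mean}
Let $Y\in\mathcal W$.
\begin{enumerate}
\item[(a)] There is a universal constant $C$ such that
$$
\sup_{n\ge1}\E\,\Qb_{n,n}(Y)\le C\,\Theta_2(Y)\qquad\text{and}\qquad\E\,\QQ(Y)\le C\,\Theta_2(Y).
$$
\item[(b)] The statements of Theorems~\ref{thm:main} and~\ref{thm:sharp} hold with $\LL_n$, $\LL^*_{n,b}$ and $\Gamma_h$ replaced by $\LL(n^{-1/2}S_{0,n}(Y))$, $\LL^*(B^*_{n,b}(Y))$ and $\Gamma(Y)$.
\end{enumerate}
\end{thm}

\section{\sc Testing equality of autocovariance operators}\label{sec:test}

Suppose we observe $K\ge2$ independent functional time series of lengths $n_1,\ldots,n_K$, and let $M=\sum_in_i$. An index $i$ marks the quantities belonging to the $i$th series. For a fixed lag $h$ we test
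$$
H_0:\ \C_{1,h}=\cdots=\C_{K,h}
$$
against the alternative $H_1$ that two of these operators differ. We use
$$
T_M=\sum_{i=1}^Kn_i\|\widehat\C_{i,h}-\overline\C\|^2_{HS},\qquad\overline\C=\frac1M\sum_{i=1}^Kn_i\widehat\C_{i,h}.
$$
For $K=2$ this equals $(n_1n_2/M)\|\widehat\C_{1,h}-\widehat\C_{2,h}\|_{HS}^2$.

\subsection{\sc The MBB-based Testing Procedure}

The null hypothesis is imposed by recentring, as in Pilavakis {\em et al.} (2020). For $K=2$ and $h=0$ the following is their test.
\begin{steps}
\item Given block lengths $\mathbf b=(b_1,\ldots,b_K)$, generate $\widehat\C^*_{i,h}$ as in Section~\ref{sec:boot}, independently for each series.
\item Compute $T_M^*$ by the formula for $T_M$, with each $\widehat\C_{i,h}$ replaced by $\overline\C+\widehat\C^*_{i,h}-\E^*\widehat\C^*_{i,h}$ and the pooled mean recomputed.
\item Put $F^*_{\mathbf b}(x)=P^*(T_M^*\le x)$ and $p_{\mathbf b}=1-F^*_{\mathbf b}(T_M)$. Reject $H_0$ at level $\alpha\in(0,1)$ if $p_{\mathbf b}\le\alpha$.
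\end{steps}

\subsection{\sc Validity for Data-Driven Block Lengths}

Let $T_M^0$ be the statistic computed from the errors $\widehat\C_{i,h}-\C_{i,h}$ in place of $\widehat\C_{i,h}$, so that $T_M^0=T_M$ under $H_0$. Let $\mathcal B_M$ be the set of all $\mathbf b$ with $\ell_{n_i}\le b_i\le u_{n_i}$ for every $i$.

\begin{thm}\label{thm:test}
Let each series satisfy Assumption~\ref{as:1}, let $u_n=o(n)$, and let $\min_in_i\to\infty$ in such a way that
\begin{equation}\label{eq:nondeg}
\liminf\ \sum_{i=1}^K(1-n_i/M)\tr\Gamma_{i,h}>0 .
\end{equation}
Then
$$
\max_{\mathbf b\in\mathcal B_M}\ \sup_{x\in\mathbb R}\big|F^*_{\mathbf b}(x)-P(T_M^0\le x)\big|\longrightarrow0
$$
in probability, and almost surely if $u_n=o(n/\log\log n)$. If $\widehat{\mathbf b}$ is any function of the data with $P(\widehat{\mathbf b}\in\mathcal B_M)\to1$, then $P(p_{\widehat{\mathbf b}}\le\alpha)$ tends to $\alpha$ under $H_0$ and to one under $H_1$.
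\end{thm}

\begin{remark}
Condition \eqref{eq:nondeg} only prevents the null distribution from collapsing to zero. It holds for arbitrary ratios of the sample sizes as soon as two of the $\Gamma_{i,h}$ are nonzero. These operators need not be equal. One permitted choice of $\widehat{\mathbf b}$ is a minimiser of $p_{\mathbf b}$ over $\mathcal B_M$.
\end{remark}

\section{\sc Appendix: Proofs}\label{sec:proofs}

Intervals are sets of consecutive integers, and $|\cdot|_2$ is the Euclidean norm. Put $H_n(y)=n^{-1/2}\max_{t\le n}\|S_{0,t}(y)\|$. The functionals $H_n$, $Q_{n,b}$, $\Qb_{n,u}$ and $\QQ$ are seminorms, the last possibly infinite, and $\sqrt n\,Q_{n,b}$ is nondecreasing in $n$. Since $S_{s,a+b}=S_{s,a}+S_{s+a,b}$, Minkowski's inequality gives
\begin{equation}\label{eq:subadd}
\sqrt{a+b}\;Q_{n,a+b}\le\sqrt a\,Q_{n,a}+\sqrt b\,Q_{n,b}.
\end{equation}
Any $b\le n$ is a sum of at most $1+2b/w_n$ positive integers not exceeding $w_n$. Hence, by \eqref{eq:subadd} and the Cauchy--Schwarz inequality,
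\begin{equation}\label{eq:long}
Q_{n,b}(y)^2\le(1+2bL_n/n)\,\QQ(y)^2 .
\end{equation}
For given $I_1,\ldots,I_k$, the map $y\mapsto B^*_{n,b}(y)$ is linear and vanishes on constant sequences. By independence of the blocks, $\E^*\|B^*_{n,b}\|^2\le N^{-1}\{(k-1)bQ_{n,b}^2+rQ_{n,r}^2\}$. Also, every block sum has norm at most $2\sqrt nH_n$. Therefore
\begin{equation}\label{eq:boot}
\E^*\|B^*_{n,b}(y)\|^2\le2\,\Qb_{n,b}(y)^2\quad(b\le n/2),\qquad
\|B^*_{n,b}(y)\|\le4kH_n(y)\quad(b\le n).
\end{equation}

We use the following standard form of the convex distance inequality of Talagrand (1995, Theorem 4.1.1). Let $F\ge0$ be a measurable function of finitely many independent variables. Suppose that for each argument $z$ there are weights $\alpha_j(z)\ge0$ with $|\alpha(z)|_2\le\kappa$ such that
$$
F(z)\le F(z')+\sum_j\alpha_j(z)\mathbf 1\{z_j\ne z_j'\}\qquad\text{for all }z'.
$$
Then $F$ deviates from a median by more than $x$ with probability at most $4\exp(-x^2/(4\kappa^2))$. Integrating this bound shows that $\nu_2(F)$ is within $4\kappa$ of the median, so
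\begin{equation}\label{eq:tal}
P\big(|F-\nu_2(F)|>4\kappa+x\big)\le4\exp\big(-x^2/(4\kappa^2)\big),\qquad x>0 .
\end{equation}

We call $Y\in\mathcal W$ {\em $m$-local} if $Y_0$ is a function of $\eps_{-m},\ldots,\eps_m$. We call it {\em elementary} if it is $m$-local for some $m$ and $Y_0$ takes finitely many values. The first lemma collects standard facts.

\begin{lemma}\label{lem:approx}
Let $Y,Y'\in\mathcal W$.
\begin{enumerate}
\item[(a)] There are elementary processes $Y''$ with $\Theta_2(Y-Y'')$ arbitrarily small.
\item[(b)] For $p\in\{2,4\}$, $\nu_p(S_{0,n}(Y))\le C\sqrt n\,\Theta_p(Y)$ with a universal constant $C$.
\item[(c)] $\Gamma(Y)$ exists and has finite trace, $d_2(G(Y),G(Y'))\le\Theta_2(Y-Y')$, and $\LL(n^{-1/2}S_{0,n}(Y))\to G(Y)$ in $d_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $Y_t^{(m)}=\E(Y_t\mid\eps_{t-m},\ldots,\eps_{t+m})$, so that $\nu_2(Y_0-Y_0^{(m)})\to0$. By Jensen's inequality, each term of $\Theta_2(Y^{(m)})$ is at most the corresponding term of $\Theta_2(Y)$. The $j$th term of $\Theta_2(Y-Y^{(m)})$ is thus at most $2\min\{\nu_2(Y_0-Y_0^{\{j\}}),\nu_2(Y_0-Y_0^{(m)})\}$, and $\Theta_2(Y-Y^{(m)})\to0$ by dominated convergence. An $m$-local process $V$ has $\Theta_2(V)\le2(2m+1)\nu_2(V_0)$. It remains to approximate $Y_0^{(m)}$ in mean square by centred simple functions of $\eps_{-m},\ldots,\eps_m$.

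(b) Let $\mathcal F_j=\sigma(\eps_i:i\le j)$ and $\mathcal P_j=\E(\cdot\mid\mathcal F_j)-\E(\cdot\mid\mathcal F_{j-1})$. Since $\mathcal P_jY_0=\E(Y_0-Y_0^{\{j\}}\mid\mathcal F_j)$, we have $\sum_j\nu_p(\mathcal P_jY_0)\le\Theta_p(Y)$. Now write $S_{0,n}(Y)=\sum_j\sum_{t=1}^n\mathcal P_{t+j}Y_t$ and apply Burkholder's inequality in $\HH$ to each inner sum.

(c) The series $D(Y)=\sum_t\mathcal P_0Y_t$ converges absolutely in mean square, and $\nu_2(D(Y))\le\Theta_2(Y)$. By orthogonality and stationarity, $\E[Y_0\otimes Y_s]=\sum_t\E[\mathcal P_0Y_t\otimes\mathcal P_0Y_{t+s}]$. Summing over $s$ gives $\Gamma(Y)=\E[D(Y)\otimes D(Y)]$. A centred Gaussian pair with the same covariance as $(D(Y),D(Y'))$ is a coupling that proves the inequality. For elementary $Y$, the last claim follows from the central limit theorem for finitely dependent sequences and convergence of second moments. It extends to $\mathcal W$ by (a), (b) and the inequality just proved.
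\end{proof}

The next lemma limits the number of dyadic scales at which a stationary sequence can put much of its mass on a short interval.

\begin{lemma}\label{lem:cover}
Let $(v_t)$ be nonnegative, stationary and integrable, and let $\lambda>0$. Write $v(I)=\sum_{t\in I}v_t$, and call an interval $I$ heavy if $v(I)>\lambda|I|$. For $j\ge0$ put
$$
\rho_j=\frac1{\lambda2^j}\max\{v(I):I\subset[1,2^j]\text{ is heavy}\},\qquad\max\emptyset=0 .
$$
Then the event $\Omega_\lambda=\{\sum_{j\ge0}\rho_j^2\le1\}$ satisfies $P(\Omega_\lambda^c)\le18\,\E v_0/\lambda$.
\end{lemma}

\begin{proof}
Fix $j_0$ and $n\ge2^{j_0}$, and let $U$ be the union of the heavy subintervals of $[1,n]$. A minimal subfamily with union $U$ covers no point more than twice, so $|U|\le2v([1,n])/\lambda$. For $x\in[1,n-2^{j_0}+1]$ and $j\le j_0$, define $\rho_j(x)$ like $\rho_j$, using the window $[x,x+2^j-1]$.

Suppose $x\notin U$. Then the window is not heavy, so $\rho_j(x)\le1$. Let $J$ be a maximal interval of $U$. Adding to $J$ an adjacent point of $[1,n]\setminus U$ gives an interval that is not heavy, so $v(J)\le2\lambda|J|$. Every heavy subinterval of $[1,n]$ lies in such a $J$. Hence, if $\rho_j(x)>0$, the window meets some $J$ with $\rho_j(x)\le\min(1,2|J|2^{-j})$. For given $J$ and $j$, at most $2^j$ points $x\notin U$ have a window that meets $J$. Summing two geometric series, we get
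$$
\sum_{x\notin U}\sum_{j\le j_0}\rho_j(x)^2\le\sum_J\sum_{j\ge0}2^j\min(1,2|J|2^{-j})^2\le\sum_J8|J|=8|U| .
$$
So at most $9|U|$ points $x$, including those in $U$, have $\sum_{j\le j_0}\rho_j(x)^2>1$. By stationarity,
$$
(n-2^{j_0}+1)\,P\Big(\sum_{j\le j_0}\rho_j^2>1\Big)\le9\,\E|U|\le18\,n\,\E v_0/\lambda .
$$
Divide by $n$, let $n\to\infty$, and then let $j_0\to\infty$.
\end{proof}

\begin{lemma}\label{lem:signs}
Let $(V_t)$ be any stationary, square integrable sequence in $\HH$. Let $(\xi_t)$ be i.i.d.\ symmetric signs independent of it, and write $\xi V=(\xi_tV_t)$. If $\NN$ is one of $H_n$, $\Qb_{n,n}$ and $\QQ$, then $\E\,\NN(\xi V)\le C\nu_2(V_0)$ with a universal constant $C$.
\end{lemma}

\begin{proof}
Put $v_t=\|V_t\|^2$, and let $\E_\xi$ and $P_\xi$ be conditional on $V$. For $H_n$ the claim follows from Doob's inequality under $P_\xi$.

\smallskip
{\em The seminorm $\Qb_{n,n}$.} Let $i_0=\lfloor\log_2n\rfloor$. Applying \eqref{eq:subadd} to the binary expansion of $b$ gives $\Qb_{n,n}\le4\max_{0\le i\le i_0}Q_{n,2^i}$. For $0\le a<2^{i_0}$ and $i\le i_0$, partition $[1,n]$ into its intersections with the intervals $(a+l2^i,a+(l+1)2^i]$, $l\in\Z$. Let $A_{a,i}$ be the sum of $\|\sum_{t\in I}\xi_tV_t\|^2$ over the cells $I$ of this partition. A given block of length $2^i$ is a cell for at least a fraction $2^{-i}$ of the values of $a$. Hence
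$$
n\,Q_{n,2^i}(\xi V)^2\le2^{-i_0}\sum_aA_{a,i}.
$$
Fix $a$, and let $\mathcal G_i$ be generated by the products $\xi_s\xi_t$ with $s,t$ in a common cell at level $i$. These $\sigma$-fields increase with $i$. Reversing all signs in one cell preserves the generators, so $\E_\xi(\xi_s\xi_t\mid\mathcal G_i)=0$ for $s,t$ in different cells. Thus $A_{a,i}=\E_\xi(A\mid\mathcal G_i)$, where $A=\|\sum_{t=1}^n\xi_tV_t\|^2$. Moreover,
$$
\E_\xi A^2=v([1,n])^2+4\sum_{s<t}\langle V_s,V_t\rangle^2\le3\,v([1,n])^2 .
$$
Doob's inequality gives $\E_\xi\max_iA_{a,i}\le2\sqrt3\,v([1,n])$. Therefore
\begin{equation}\label{eq:levy}
\E_\xi\,\Qb_{n,n}(\xi V)^2\le64\,v([1,n])/n ,
\end{equation}
which implies the claim.

\smallskip
{\em The seminorm $\QQ$.} For $x\in\mathbb R^{2^j}$ put $F_j(x)=\Qb_{2^j,w_{2^j}}(xV)$. By monotonicity of $\sqrt nQ_{n,b}$ and $w_n$, we have $\QQ(\xi V)\le\sqrt2\sup_{j\ge0}F_j(\xi)$. Fix a realisation of $V$ in the event $\Omega_\lambda$ of Lemma~\ref{lem:cover}. Since $\rho_j\le1$, the interval $[1,2^j]$ is not heavy, and \eqref{eq:levy} gives $\E_\xi F_j(\xi)^2\le64\lambda$.

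Let $\gamma_j=\max(1/L_{2^j},\rho_j)\le1$. Every interval $I\subset[1,2^j]$ of length at most $w_{2^j}$, heavy or not, has $v(I)\le\lambda2^j\gamma_j$. By the Cauchy--Schwarz inequality in each block, $F_j(x)\le(\lambda\gamma_j)^{1/2}|x|_2$. Since $F_j$ is a seminorm, at each $x$ there is a vector $g$ with $|g|_2\le(\lambda\gamma_j)^{1/2}$ and $F_j(x)-F_j(x')\le\langle g,x-x'\rangle$ for all $x'$. So \eqref{eq:tal} applies with $\alpha_t=2|g_t|$ and $\kappa=2(\lambda\gamma_j)^{1/2}$, and yields
$$
P_\xi\big(F_j(\xi)>(16+s)\sqrt\lambda\big)\le4\exp\big(-s^2/(16\gamma_j)\big),\qquad s>0 .
$$
Integrate over $s\ge8$ and use $L_{2^j}\ge\frac12\log(j+2)$ to obtain
$$
\E_\xi\big(F_j(\xi)/\sqrt\lambda-24\big)_+\le4\exp(-4/\gamma_j)\le4\big\{(j+2)^{-2}+\rho_j^2\big\}.
$$
The right side sums over $j$ to at most $8$. Hence $\E_\xi\QQ(\xi V)\le32\sqrt{2\lambda}$ on $\Omega_\lambda$. By Lemma~\ref{lem:cover},
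$$
P\big(\E_\xi\QQ(\xi V)>32\sqrt2\,s\big)\le\min\{1,\,18\,\nu_2(V_0)^2/s^2\},\qquad s>0,
$$
and integration over $s$ finishes the proof.
\end{proof}

The interpolation in the next proof is that of Ivanisvili {\em et al.} (2020), written for general product spaces.

\begin{lemma}\label{lem:transfer}
If $Y\in\mathcal W$ and $\NN$ is one of $H_n$, $\Qb_{n,n}$ and $\QQ$, then $\E\,\NN(Y)\le C\,\Theta_2(Y)$ with a universal constant $C$.
\end{lemma}

\begin{proof}
By monotone convergence, we may replace the supremum in $\QQ$ by a finite maximum. Then in each case $\NN$ is a continuous seminorm on some $\HH^n$ that satisfies the conclusion of Lemma~\ref{lem:signs}. The processes $Y^{(m)}$ in the proof of Lemma~\ref{lem:approx} converge to $Y$ in mean square and have $\Theta_2(Y^{(m)})\le\Theta_2(Y)$. We may therefore assume that $Y$ is $m$-local. Write $F(\eps)=(Y_t)_{1\le t\le n}$, a function of finitely many innovations, and $\partial_jF=(Y_t-Y_t^{\{j\}})_{1\le t\le n}$.

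Let $(\beta_j)_{j\in\Z}$ be i.i.d.\ Bernoulli variables with mean $p$, independent of $(\eps,\eps')$. Let $\eps^\beta$ have $j$th entry $\eps'_j$ if $\beta_j=1$ and $\eps_j$ otherwise. Then $\phi(p)=\E_\beta F(\eps^\beta)$ is a polynomial in $p$ with $\phi(0)=F(\eps)$ and $\phi(1)=F(\eps')$. Its derivative is $\sum_j\E_\beta\Delta_j$, where $\Delta_j$ is the value of $F(\eps^\beta)$ with $\beta_j$ set to $1$ minus its value with $\beta_j$ set to $0$.

Let $\beta(j)$ be $\beta$ with the $j$th entry switched. Then $F(\eps^\beta)-F(\eps^{\beta(j)})=(2\beta_j-1)\Delta_j$. Since $\Delta_j$ does not depend on $\beta_j$ and $\E(\beta_j-p)(2\beta_j-1)=2p(1-p)$,
$$
\phi'(p)=\frac1{2p(1-p)}\,\E_\beta\sum_j(\beta_j-p)\big[F(\eps^\beta)-F(\eps^{\beta(j)})\big].
$$
For fixed $\beta$, the pair $(\eps^\beta,\eps^{1-\beta})$ has the law of $(\eps,\eps')$. So the terms in square brackets have the same joint law as $(\partial_jF)_j$. As $F(\eps')$ is centred and independent of $\eps$, Jensen's inequality gives
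\begin{equation}\label{eq:ivv}
\E\,\NN(Y)\le\E\,\NN\big(\phi(0)-\phi(1)\big)\le\int_0^1\E\,\NN\Big(\sum_j(\beta_j-p)\,\partial_jF\Big)\frac{dp}{2p(1-p)} .
\end{equation}

Let $\beta'$ be an independent copy of $\beta$ and let $\xi$ be independent symmetric signs. By Jensen's inequality and symmetry, the expectation under the integral does not decrease if $\beta_j-p$ is replaced by $\xi_j(\beta_j-\beta_j')$. After this replacement, the $t$th coordinate of the sum is
$$
\sum_{|l|\le m}\xi_{t+l}V_t^{(l)},\qquad V_t^{(l)}=(\beta_{t+l}-\beta'_{t+l})\big(Y_t-Y_t^{\{t+l\}}\big).
$$
For each $l$, the sequence $V^{(l)}$ is stationary and independent of $\xi$, with $\nu_2(V_0^{(l)})=\sqrt{2p(1-p)}\,\nu_2(Y_0-Y_0^{\{l\}})$. By the triangle inequality and Lemma~\ref{lem:signs}, the expectation under the integral in \eqref{eq:ivv} is at most $C\sqrt{2p(1-p)}\,\Theta_2(Y)$. Finally, $\int_0^1\{2p(1-p)\}^{-1/2}dp=\pi/\sqrt2$.
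\end{proof}

From now on, ``case (i)'' means that $u_n=o(n)$ and limits are in probability. ``Case (ii)'' means that $u_n=o(w_n)$ and limits are almost sure. For $Y\in\mathcal W$ put
$$
R_n(Y)=\max_{\ell_n\le b\le u_n}d_2\big(\LL^*(B^*_{n,b}(Y)),G(Y)\big).
$$

\begin{lemma}\label{lem:elem}
If $Y$ is elementary, then $R_n(Y)\to0$ in both cases.
\end{lemma}

\begin{proof}
Let $Y$ be $m$-local; constants may now depend on $Y$. Suppose first that $Y$ is real-valued with long-run variance $\sigma^2\ge0$. We show that in both cases
\begin{gather}
n^{-1/2}\max_{b\le u_n}\ \max_{0\le s\le n-b}|S_{s,b}(Y)|\to0,\label{eq:E1}\\
\max_{b\le u_n}\ b^{-1/2}\Big|\frac1N\sum_{s=0}^{n-b}S_{s,b}(Y)\Big|\to0,\label{eq:E2}\\
\max_{\ell_n\le b\le u_n}|Q_{n,b}(Y)-\sigma|\to0.\label{eq:E3}
\end{gather}

Split $Y$ into $2m+1$ bounded i.i.d.\ subsequences. The maximal form of Hoeffding's inequality gives $P(H_n(Y)>x)\le C\exp(-cx^2)$ for all $n$ and $x>0$. For $1\le u\le n$, every subinterval of $[1,n]$ of length at most $u$ lies in one of $\lceil n/u\rceil$ fixed intervals of length $2\lceil u\rceil$. Hence, with new constants,
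$$
P\Big(\max_{b\le u}\ \max_{0\le s\le n-b}|S_{s,b}(Y)|>x\sqrt n\Big)\le C\,\frac nu\exp(-cx^2n/u).
$$
This proves \eqref{eq:E1} in case (i). For $u=\delta w_n$ with $\delta=\delta(x)$ small, the bound is summable along $n=2^j$. The Borel--Cantelli lemma and monotonicity then give case (ii). In the same way, $H_n(Y)=O_P(1)$ and $H_n(Y)=O(L_n^{1/2})$ almost surely. Since $\sum_{s=0}^{n-b}S_{s,b}=\sum_{i=0}^{b-1}S_{i,N}$, the left side of \eqref{eq:E2} is at most $4(u_n/n)^{1/2}H_n(Y)$ once $u_n\le n/2$. This proves \eqref{eq:E2}.

For \eqref{eq:E3}, note that $Q_{n,b}(y)\le(b/n)^{1/2}|y|_2$ on $\mathbb R^n$. So at each point this seminorm has a supporting vector $g$ with $|g|_2\le(b/n)^{1/2}$. Viewed as a function of the innovations, $Q_{n,b}(Y)$ therefore satisfies the hypothesis of \eqref{eq:tal} with
$$
\alpha_j=2\|Y_0\|_\infty\sum_{|t-j|\le m}|g_t|,\qquad\kappa=2(2m+1)\|Y_0\|_\infty(b/n)^{1/2}.
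$$
Also $\E Q_{n,b}(Y)^2=(N/n)\,b^{-1}\E S_{0,b}(Y)^2$, which tends to $\sigma^2$ as $b\to\infty$ and $b/n\to0$. Thus for each $x>0$ there are $b_0,\delta_0,c>0$ such that
$$
P(|Q_{n,b}(Y)-\sigma|>x)\le4\exp(-2cn/b),\qquad b_0\le b\le\delta_0n .
$$
Fix $q\in(1,\sqrt2]$ and let $\Lambda=\{\lceil q^i\rceil:i\ge0\}$. For $b\le u$ we have $\exp(-2cn/b)\le\exp(-cn/u)\,b/(cn)$, and the elements of $\Lambda\cap[1,n]$ sum to $O(n)$. Therefore, for $u\le\delta_0n$ and some $C=C(q,x)$,
\begin{equation}\label{eq:grid}
P\Big(\max_{b\in\Lambda,\ b_0\le b\le u}|Q_{n,b}(Y)-\sigma|>x\Big)\le C\exp(-cn/u).
\end{equation}
This bound tends to zero if $u=o(n)$. It is summable over large $n\in\Lambda$ if $u=cw_n/2$.

Given $n$ and $b\in[\ell_n,u_n]$, let $n_-\le n\le n_+$ and $b_-\le b\le b_+$ be their nearest neighbours in $\Lambda$. For large $n$, the ratios $n_+/n_-$ and $b_+/b_-$ are at most $q^2\le2$. By \eqref{eq:subadd} and monotonicity of $\sqrt nQ_{n,b}$,
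$$
q^{-1}Q_{n_-,b_+}-\sqrt{q^2-1}\;\Qb_{n,u_n}\le Q_{n,b}\le q\,Q_{n_+,b_-}+\sqrt{q^2-1}\;\Qb_{n,u_n}.
$$
By \eqref{eq:grid}, $Q_{n_-,b_+}(Y)$ and $Q_{n_+,b_-}(Y)$ tend to $\sigma$ uniformly in $b\in[\ell_n,u_n]$, in both cases. By Lemma~\ref{lem:transfer}, $\Qb_{n,u_n}(Y)$ is bounded in probability in case (i), and is eventually at most $\QQ(Y)<\infty$ in case (ii). Letting $q\downarrow1$ along a sequence proves \eqref{eq:E3}.

A general elementary $Y$ takes values in a finite-dimensional subspace. Apply \eqref{eq:E1}--\eqref{eq:E3} to $\langle Y,x\rangle$, where $x$ runs through an orthonormal basis of this subspace and the pairwise sums of basis vectors. In case (ii), fix a sample path on which all these limits hold, and take any $b=b_n\in[\ell_n,u_n]$. Then $B^*_{n,b}(Y)$ is a sum of $k$ independent centred vectors, whose norms tend to zero uniformly by \eqref{eq:E1}. The variance in direction $x$ of the sum of the first $k-1$ vectors is
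$$
\frac{(k-1)b}{n}\bigg\{\frac nN\,Q_{n,b}(\langle Y,x\rangle)^2-\frac1b\Big(\frac1N\sum_{s=0}^{n-b}S_{s,b}(\langle Y,x\rangle)\Big)^2\bigg\}\longrightarrow\langle\Gamma(Y)x,x\rangle .
$$
By polarisation, the covariance matrix converges. Lindeberg's theorem and convergence of second moments give convergence to $G(Y)$ in $d_2$. As $b_n$ was arbitrary, $R_n(Y)\to0$ on this path. In case (i), every subsequence has a further subsequence along which the finitely many limits hold almost surely, and the same argument applies along it.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:mean}]
Part (a) is contained in Lemma~\ref{lem:transfer}. In part (b), Lemma~\ref{lem:approx}(c) gives the central limit theorem, and allows us to replace $\LL(n^{-1/2}S_{0,n}(Y))$ by $G(Y)$ in the remaining statements.

\smallskip
{\em Consistency.} Given $\eta>0$, choose an elementary $Y'$ with $\Theta_2(Y-Y')\le\eta$. Resample $Y$ and $Y'$ with the same indices. By \eqref{eq:boot} and Lemma~\ref{lem:approx}(c), for large $n$,
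$$
R_n(Y)\le R_n(Y')+\sqrt2\;\Qb_{n,u_n}(Y-Y')+\eta .
$$
The first term tends to zero by Lemma~\ref{lem:elem}, and the second has expectation at most $C\eta$ by part (a). Since $\eta$ is arbitrary, this settles case (i). In case (ii), $\limsup R_n(Y)\le\sqrt2\,\QQ(Y-Y')+\eta$ almost surely. Taking expectations and letting $\eta\to0$ gives $\limsup R_n(Y)=0$ almost surely.

\smallskip
{\em Failure in probability.} Let $\Gamma(Y)\ne0$ and $\limsup b_n/n>0$. Along a subsequence, $k$ is bounded. By \eqref{eq:boot} and Lemma~\ref{lem:transfer}, there is a fixed closed ball which, for each $n$ in this subsequence, supports $\LL^*(B^*_{n,b_n}(Y))$ with probability at least $1/2$. The laws supported in this ball form a weakly closed set that does not contain $G(Y)$. That set therefore has positive $d$-distance from $G(Y)$, and the claim follows.

\smallskip
{\em Almost sure failure.} Let $\Gamma(Y)\ne0$, $b=b_n=o(n)$, and $bL_n/n\ge c>0$ for large $n$. After applying a continuous linear functional, we may assume that $Y$ is real-valued with long-run variance one. We must show that, almost surely, $\LL^*(B^*_{n,b}(Y))$ does not converge weakly to $N(0,1)$. We do this by finding, infinitely often, a cluster of large block sums that gives the bootstrap law a Poisson-type tail.

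Put $\tau=(bL_n)^{1/2}/40$ and $C_0=1600(2+1/c)$. By \eqref{eq:long}, for large $n$ and every real sequence $y$,
\begin{equation}\label{eq:count}
\#\{0\le s\le n-b:|S_{s,b}(y)|>\tau\}\le nb\,Q_{n,b}(y)^2/\tau^2\le C_0\,b\,\QQ(y)^2 .
\end{equation}
Choose an elementary, $m$-local $Y'$ with $\Theta_2(Y-Y')\le\eta\le1/3$. Its long-run standard deviation is at least $2/3$ by Lemma~\ref{lem:approx}(c). By part (a), the event
$$
A_\eta=\{C_0\,\QQ(Y-Y')^2\le1/4,\ \ \QQ(Y)<\infty\}
$$
has probability tending to one as $\eta\to0$.

Let $n=2^j$ with $j$ large, and put $q=\lfloor L_n/2\rfloor$ and $a=\lfloor b/(2q)\rfloor$, so that $a\to\infty$. Divide $J=(3n/4,\,3n/4+qa]$ into $q$ intervals of length $a$. Remove $2m$ points from both ends of each, and call what remains its core. Let $J^-$ and $J^+$ be the intervals of length $b$ immediately to the left and right of $J$. Let $E_j$ be the event that
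\begin{itemize}
\item the sum of $Y'$ over each core is at least $\sqrt a/3$, and
\item the sum of $Y'$ over each subinterval of $J^-$ or $J^+$ has modulus at most $\tau$.
\end{itemize}
The $q$ core events and the second requirement involve disjoint sets of innovations. By the central limit theorem, the probability of a core event has a limit of at least $P(N(0,1)\ge1/2)>1/4$. The second requirement has probability tending to one, by Lemma~\ref{lem:transfer} for $H_b$ and because $\tau/\sqrt b\to\infty$. So for large $j$,
$$
P(E_j)\ge\tfrac12\,4^{-q}\ge\tfrac12\,(j\log2)^{-\log2},
$$
which is not summable. For large $j$ the event $E_j$ depends only on innovations indexed by $(2^{j-1},2^j]$, so these events are independent. Hence infinitely many $E_j$ occur, almost surely.

Fix a sample path in $A_\eta$ on which infinitely many $E_j$ occur, and let $j\to\infty$ along those indices. We have
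$$
\sum_{t\in J}Y'_t\ge q\big(\sqrt a/3-4m\|Y'_0\|_\infty\big)=\big(\tfrac16+o(1)\big)(bL_n)^{1/2}\ge6\tau .
$$
At least $b/2$ blocks of length $b$ contain $J$, and each of them has $S_{s,b}(Y')\ge4\tau$. By \eqref{eq:count} for $Y-Y'$, at least $b/4$ of them have $S_{s,b}(Y)\ge3\tau$. By \eqref{eq:count} for $Y$, and since $b=o(n)$, at least $N/2$ blocks have $S_{s,b}(Y)\le\tau$.

Let $W^*$ be the difference of two conditionally independent copies of $B^*_{n,b}(Y)$. Under $P^*$ it is a sum of independent symmetric variables $\chi_1,\ldots,\chi_k$, where for $i<k$ the variable $\sqrt n\chi_i$ is the difference of two independently drawn block sums. Put $t_0=\sqrt c/20\le2\tau/\sqrt n$. The preceding counts give
$$
P^*(|\chi_i|\ge t_0)\ge2\cdot\frac b{4N}\cdot\frac12\ge\frac b{4n},\qquad i<k .
$$
The number of indices $i$ with $|\chi_i|\ge t_0$ thus stochastically dominates a binomial variable that converges in law to a Poisson variable with mean $1/4$. Fix $l\ge1$ and condition on all $|\chi_i|$. If there are at least $l$ such indices, then with probability at least $2^{-l-1}$ the first $l$ of these terms are positive and the sum of all other terms is nonnegative. Consequently,
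$$
\liminf P^*(W^*\ge lt_0)\ge2^{-l-1}\,\mathrm e^{-1/4}\,4^{-l}/l!\,.
$$
If the bootstrap laws converged weakly to $N(0,1)$ on this path, the portmanteau theorem would bound the left side by $P(N(0,2)\ge lt_0)\le\exp(-l^2t_0^2/4)$. For large $l$ this is a contradiction. So convergence fails almost surely on $A_\eta$, and we let $\eta\to0$.
\end{proof}

\begin{proof}[\bf Proof of Theorems~\ref{thm:main} and~\ref{thm:sharp}]
We may assume $\mu=0$. Put $n'=n-h$ and $X^+_t=X_{t+h}$. The processes $X$, $X^+$ and $Z$ belong to $\mathcal W$, and
\begin{equation}\label{eq:centre}
\widehat{\mathcal Y}_t=Z_t-\Xb\otimes X_t^+-X_t\otimes\Xb+\big(\C_h+\Xb\otimes\Xb\big).
\end{equation}
Sum over $t\le n'$. Lemma~\ref{lem:approx}(b) with $p=4$ and the Cauchy--Schwarz inequality give
$$
\nu_2\big(\sqrt n(\widehat\C_h-\C_h)-n^{-1/2}S_{0,n'}(Z)\big)=O(n^{-1/2}).
$$
So $d_2(\LL_n,G(Z))\to0$ by Lemma~\ref{lem:approx}(c).

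On the bootstrap side, \eqref{eq:centre} yields
\begin{equation}\label{eq:centre*}
\sqrt n(\widehat\C^*_h-\E^*\widehat\C_h^*)=\sqrt{n'/n}\,\big\{B^*_{n',b}(Z)-\Xb\otimes B^*_{n',b}(X^+)-B^*_{n',b}(X)\otimes\Xb\big\}.
\end{equation}
By Lemma~\ref{lem:transfer}, $\sum_j2^{-j/4}\E H_{2^j}(X)<\infty$, so $\|\Xb\|=O(n^{-1/4})$ almost surely. By \eqref{eq:long} and \eqref{eq:boot}, $\E^*\|B^*_{n',b}(V)\|^2\le4L_n\QQ(V)^2$ for $b\le n'/2$. Here $\QQ(V)$ is almost surely finite for $V=X,X^+,Z$. Therefore
$$
\max_{b\le n'/2}d_2\big(\LL^*_{n,b},\,\LL^*(B^*_{n',b}(Z))\big)=O\big(n^{-1/4}L_n^{1/2}\big)\qquad\text{almost surely}.
$$
The conditions on the block lengths are unchanged when $n$ is shifted by $h$. Theorems~\ref{thm:main} and~\ref{thm:sharp}(ii) now follow from Theorem~\ref{thm:mean}(b) applied to $Z$.

For Theorem~\ref{thm:sharp}(i), take a subsequence along which $k=\lceil n'/b_n\rceil$ is bounded. By \eqref{eq:boot}, the norm of \eqref{eq:centre*} is at most
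$$
4k\big\{H_{n'}(Z)+\|\Xb\|\,\big(H_{n'}(X^+)+H_{n'}(X)\big)\big\}.
$$
This bound depends only on the data and is bounded in probability. The closed ball argument in the proof of Theorem~\ref{thm:mean} applies again.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:test}]
For a probability vector $\pi=(\pi_1,\ldots,\pi_K)$, define an orthogonal projection on $K$-tuples of Hilbert--Schmidt operators by
$$
(\Pi_\pi x)_i=x_i-\sqrt{\pi_i}\sum_l\sqrt{\pi_l}\,x_l .
$$
Take $\pi_i=n_i/M$, and put $U_i=\sqrt{n_i}(\widehat\C_{i,h}-\C_{i,h})$, $U_i^*=\sqrt{n_i}(\widehat\C^*_{i,h}-\E^*\widehat\C^*_{i,h})$ and $a_i=\sqrt{n_i}\,\C_{i,h}$. Then
$$
T_M=\|\Pi_\pi(U+a)\|^2,\qquad T_M^0=\|\Pi_\pi U\|^2,\qquad T_M^*=\|\Pi_\pi U^*\|^2 .
$$
Let $\mathcal Z$ have independent components with laws $N(0,\Gamma_{i,h})$, and let $F_\pi$ be the distribution function of $\|\Pi_\pi\mathcal Z\|^2$. This variable is a weighted sum of independent chi-squared variables with mean $\sum_i(1-\pi_i)\tr\Gamma_{i,h}$. By \eqref{eq:nondeg}, $F_\pi$ is continuous for large $M$, and also at every limit point of the vectors $\pi$.

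If $V_M$ is any sequence converging in law to $\mathcal Z$, then
\begin{equation}\label{eq:polya}
\sup_x\big|P(\|\Pi_\pi V_M\|^2\le x)-F_\pi(x)\big|\to0 .
\end{equation}
Indeed, by compactness it is enough to check this along subsequences on which $\pi$ converges, where it follows from the continuous mapping theorem and P\'olya's theorem.

By independence and Theorem~\ref{thm:main}, \eqref{eq:polya} applies to $U$. If $u_n=o(w_n)$, then on an event of probability one it also applies, under $P^*$, to $U^*$ for every sequence $\mathbf b\in\mathcal B_M$. This gives the almost sure assertion. If only $u_n=o(n)$, the same argument along almost surely convergent subsequences gives convergence in probability.

In particular, $p_{\widehat{\mathbf b}}=1-F_\pi(T_M)+o_P(1)$. Under $H_0$, \eqref{eq:polya} and the continuity of $F_\pi$ show that $F_\pi(T_M)$ is asymptotically uniform on $[0,1]$. So the rejection probability tends to $\alpha$. Under $H_1$,
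$$
\|\Pi_\pi a\|^2\ge\tfrac12\,\min_in_i\ \max_{i,l}\|\C_{i,h}-\C_{l,h}\|_{HS}^2\to\infty,
$$
so $T_M\to\infty$ in probability. Since $1-F_\pi(x)\le x^{-1}\sum_i\tr\Gamma_{i,h}$ for $x>0$, we conclude that $p_{\widehat{\mathbf b}}\to0$ in probability.
\end{proof}

\section*{References}
{\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}
\item Arcones, M. A. and Gin\'e, E. (1989). The bootstrap of the mean with arbitrary bootstrap sample size. {\em Ann. Inst. H. Poincar\'e Probab. Statist.} {\bf 25}, 457--481.
\item Bickel, P. J. and Freedman, D. A. (1981). Some asymptotic theory for the bootstrap. {\em Ann. Statist.} {\bf 9}, 1196--1217.
\item Calder\'on, A. P. (1968). Ergodic theory and translation-invariant operators. {\em Proc. Natl. Acad. Sci. USA} {\bf 59}, 349--353.
\item Calhoun, G. (2018). Block bootstrap consistency under weak assumptions. {\em Econometric Theory} {\bf 34}, 1383--1406.
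\item Dehling, H., Sharipov, O. Sh. and Wendler, M. (2015). Bootstrap for dependent Hilbert space-valued random variables with application to von Mises statistics. {\em J. Multivariate Anal.} {\bf 133}, 200--215.
\item Dette, H. and Kokot, K. (2022). Detecting relevant differences in the covariance operators of functional time series: a sup-norm approach. {\em Ann. Inst. Statist. Math.} {\bf 74}. arXiv:2006.07291.
\item H\"ormann, S. and Kokoszka, P. (2010). Weakly dependent functional data. {\em Ann. Statist.} {\bf 38}, 1845--1884.
\item Ivanisvili, P., van Handel, R. and Volberg, A. (2020). Rademacher type and Enflo type coincide. {\em Ann. of Math.} {\bf 192}, 665--678.
\item Jones, R. L., Kaufman, R., Rosenblatt, J. M. and Wierdl, M. (1998). Oscillation in ergodic theory. {\em Ergodic Theory Dynam. Systems} {\bf 18}, 889--935.
\item K\"unsch, H. R. (1989). The jackknife and the bootstrap for general stationary observations. {\em Ann. Statist.} {\bf 17}, 1217--1241.
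\item Liu, R. Y. and Singh, K. (1992). Moving blocks jackknife and bootstrap capture weak dependence. In {\em Exploring the Limits of Bootstrap}, 225--248. Wiley, New York.
\item Peligrad, M. (1998). On the blockwise bootstrap for empirical processes for stationary sequences. {\em Ann. Probab.} {\bf 26}, 877--901.
\item Pilavakis, D., Paparoditis, E. and Sapatinas, T. (2020). Testing equality of autocovariance operators for functional time series. {\em J. Time Series Anal.} {\bf 41}. arXiv:1901.08535.
\item Politis, D. N., Romano, J. P. and Wolf, M. (2001). On the asymptotic theory of subsampling. {\em Statist. Sinica} {\bf 11}, 1105--1124.
\item Rademacher, D., Kreiss, J.-P. and Paparoditis, E. (2026). Frequency domain bootstrap for functional time series. arXiv:2608.25765.
\item Radulovi\'c, D. (1996). The bootstrap of the mean for strong mixing sequences under minimal conditions. {\em Statist. Probab. Lett.} {\bf 28}, 65--72.
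\item Rice, G. and Shang, H. L. (2017). A plug-in bandwidth selection procedure for long-run covariance estimation with stationary functional time series. {\em J. Time Series Anal.} {\bf 38}, 591--609.
\item Shao, Q.-M. and Yu, H. (1993). Bootstrapping the sample means for stationary mixing sequences. {\em Stochastic Process. Appl.} {\bf 48}, 175--190.
\item Sharipov, O. Sh. and Wendler, M. (2020). Bootstrapping covariance operators of functional time series. {\em J. Nonparametr. Stat.} {\bf 32}. arXiv:1904.06721.
\item Talagrand, M. (1995). Concentration of measure and isoperimetric inequalities in product spaces. {\em Publ. Math. IH\'ES} {\bf 81}, 73--205.
\item Tewes, J., Politis, D. N. and Nordman, D. J. (2019). Convolved subsampling estimation with applications to block bootstrap. {\em Ann. Statist.} {\bf 47}, 468--496.
\item Wu, W. B. (2005). Nonlinear system theory: another look at dependence. {\em Proc. Natl. Acad. Sci. USA} {\bf 102}, 14150--14154.
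\end{list}}

\end{document}
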